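\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Individual Fairness\\ for Inverse Proportional Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ad auction is value stable if users with multiplicatively close values receive additively close allocations. Chawla and Jagadeesan \cite{CJ22} proved that their Inverse Proportional Allocation algorithm is value stable, and that its approximation to social welfare is within $1/k$ of the best possible under the same constraint, where $k$ is the number of advertisers. Most of their proof is spent on stability, because the set of advertisers that are served changes with the values.

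We give a self-contained proof of this theorem in which stability takes a few lines. If one advertiser loses allocation, then another gains, and the definition of the algorithm, applied to these two, gives the bound. The same argument yields an algorithm that is optimal up to $1/k$ for a broad class of stability constraints, where the earlier guarantee lost a logarithmic factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

The ads that people see online affect which jobs, homes and loans they learn about, and those ads are chosen by auctions. An auction can treat similar people very differently even when no advertiser does. If two employers place nearly equal bids on Alice and on Bob, a tiny difference can make the first employer the highest bidder for Alice and the second the highest bidder for Bob. Individual fairness \cite{DHPRZ12,DI19} rules out such outcomes, and Chawla, Ilvento and Jagadeesan \cite{CIJ20} asked how much social welfare this costs.

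Chawla and Jagadeesan \cite{CJ22} gave a sharp answer for a single ad slot. In their model an auction maps the values of $k$ advertisers to a probability distribution over the ads. It is \emph{value stable} with respect to a function $f$ if changing the values by a factor of $\lambda$ moves each probability by at most $f(\lambda)$. Their algorithm, Inverse Proportional Allocation (IPA), shows an ad of value $v_i$ with probability $\max(0,1-t v_i^{-\ell})$, where $\ell>0$ is a parameter and the \emph{level} $t$ makes the probabilities sum to $1$.

\textbf{We show that the fairness of IPA follows from comparing two advertisers.}

\subsection{Our contributions}

We reprove the main theorem of \cite{CJ22} in full.

\begin{theorem}[Informal; \cite{CJ22}]\label{thm:main}
Let $\ell>0$, $f_\ell(\lambda)=1-\lambda^{-2\ell}$ and $\alpha_\ell=1-\ell^\ell/(\ell+1)^{\ell+1}$. For every $k$:
\begin{enumerate}
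\item[(a)] IPA with parameter $\ell$ is value stable with respect to $f_\ell$.
\item[(b)] It always obtains at least an $\alpha_\ell$ fraction of the optimal welfare. Here $\alpha_1=3/4$, and $\alpha_\ell\to1$ as $\ell\to\infty$.
\item[(c)] Every algorithm that is value stable with respect to $f_\ell$ has worst-case approximation ratio at most $\alpha_\ell+1/k$.
\end{enumerate}
\end{theorem}

The three parts are Theorems~\ref{thm:stable}, \ref{thm:welfare} and \ref{thm:optimal} below. The simplification is in part (a), which holds the difficulty. Parts (b) and (c) already had short proofs, and we include versions of them so that no step rests on a citation.

\paragraph{The earlier proof.}
The proof of (a) in \cite{CJ22} solves for $t$, which gives a formula that depends on the set of served advertisers. It uses a monotonicity lemma and scale invariance to reduce to a change in one value. A second lemma compares the formula on different sets. A third bounds the change on a fixed set by maximizing a rational function, using three cases and a derivative computation. The lemmas are then combined in three further cases, according to whether the advertiser is served before and after the change.

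\paragraph{A proof with two advertisers.}
We never solve for $t$. Suppose that advertiser $i$ loses allocation when the values change by a factor of at most $\lambda$. Then some advertiser $j$ gains, which is possible only if the level grew by a factor of at most $\lambda^\ell$. So $t v_i^{-\ell}$, the amount withheld from $i$, grew by a factor of at most $\lambda^{2\ell}$. A number that grows by at most this factor and is capped at $1$ increases by at most $1-\lambda^{-2\ell}$. This argument replaces all three lemmas and both case analyses.

\subsection{Further extensions}

Chawla and Jagadeesan also consider non-decreasing constraints $f$ for which $f(\lambda)/\ln\lambda$ is non-increasing. If ratio $\alpha$ is achievable under $f$, they obtain ratio $\Omega(\alpha/(1+\ln(1/\alpha)))$ by mixing IPA with the uniform allocation, and they ask whether the logarithmic loss can be avoided. We include their deduction in Section~\ref{sec:capped}. In Section~\ref{sec:general} we show that for continuous $f$, normalized as in their model, a different extension of IPA obtains ratio $\alpha$ itself. Neither section is needed for Theorem~\ref{thm:main}.

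\subsection{Other related work}

The closest later work is by Chawla, Rezvan and Sauerberg \cite{CRS22}, who extend IPA to several slots. They describe the stability of their multi-unit rule as following from the single-slot case, and on that basis we take \cite{CJ22} as the proof to compare with. Goldberg, Fanti and Shah \cite{GFS26} study a clipped linear lottery under additive $\ell_1$ perturbations. They too separate the direct effect of a perturbation from its effect on a common normalizing parameter, although their rule and distances differ from ours.

The ingredients of our proof are classical. For $\ell=1$, relation~\eqref{eq:level} below is the equilibrium condition of the proportional-share game of Johari and Tsitsiklis \cite{JT04} with linear utilities; the link between IPA and that game is noted in \cite{CJ22}. Comparing a participant who gains with one who loses is the standard way to prove population monotonicity for divisor methods of apportionment \cite{BY82}. The bound on the level is also an instance of the principle of Crandall and Tartar \cite{CT80} that order-preserving maps that commute with adding constants are nonexpansive, here on a logarithmic scale. Rules defined by one clearing parameter, like that of Section~\ref{sec:general}, are familiar from Young's parametric rules \cite{Y87}. Our contribution is to apply these ideas to value stability.

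\subsection{Outline for the rest of the paper}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:ipa} defines IPA, states its guarantees and proves the welfare bound. Section~\ref{sec:analysis} contains the new proof of stability. Section~\ref{sec:optimality} proves optimality and treats general constraints.

\section{Ad auctions and value stability}\label{sec:model}

We use the model of \cite{CJ22}. There are $k\ge1$ advertisers. An \emph{allocation algorithm} maps each value vector $v\in[0,\infty)^k$ to a probability vector $x(v)$. It sees nothing but $v$, so it is prior-free. We write $x=x(v)$ and $x'=x(v')$, and call advertiser $i$ \emph{served} if $x_i>0$.

\paragraph{Value stability.}
The \emph{distance} between $v$ and $v'$ is $\lambda=\max_i\max(v_i/v_i',\,v_i'/v_i)\in[1,\infty]$, where $0/0$ is read as $1$. Vectors at finite distance have the same zero coordinates.

\begin{definition}
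An allocation algorithm is \textbf{value stable} with respect to $f:[1,\infty]\to[0,1]$ if $|x_i-x_i'|\le f(\lambda)$ for all $i$ whenever $v$ and $v'$ are at distance $\lambda$.
\end{definition}

The constraints of main interest are $f_\ell(\lambda)=1-\lambda^{-2\ell}$ for $\ell>0$, with $f_\ell(\infty)=1$.

\paragraph{Social welfare.}
The benchmark is the welfare obtained by always showing the ad of highest value.

\begin{definition}
An allocation algorithm \textbf{achieves ratio $\alpha$} if $\sum_i x_iv_i\ge\alpha\max_i v_i$ for every $v$.
\end{definition}

\section{Inverse Proportional Allocation and its guarantees}\label{sec:ipa}

The following is Formulation~1 of IPA in \cite{CJ22}, with zero values treated as in Algorithm~1 there.

\begin{definition}\label{def:ipa}
\textbf{IPA with parameter $\ell>0$} returns the uniform distribution if $v=0$. Otherwise it sets $x_i=0$ when $v_i=0$, and
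\[
x_i=\max\bigl(0,\;1-t\,v_i^{-\ell}\bigr)\quad\text{when } v_i>0,
\]
where the \textbf{level} $t\ge0$ is chosen so that $\sum_i x_i=1$.
\end{definition}

The level exists and is unique: the sum is continuous in $t$, is at least $1$ at $t=0$, and decreases strictly until it reaches $0$.

For $v\ne0$, the definition gives $(1-x_i)v_i^\ell=\min(v_i^\ell,t)$. Thus
\begin{equation}\label{eq:level}
(1-x_i)\,v_i^\ell\;\le\; t\quad\text{for every $i$, with equality if $x_i>0$.}
\end{equation}
The whole analysis of IPA rests on this relation.

\subsection{The value stability of IPA}

\begin{theorem}\label{thm:stable}
For all $\ell>0$ and $k\ge1$, IPA with parameter $\ell$ is value stable with respect to $f_\ell$, and hence with respect to every $f\ge f_\ell$.
\end{theorem}

No smaller function works for all $k$, as was also shown in \cite{CJ22}.

\begin{theorem}\label{thm:converse}
If IPA with parameter $\ell$ is value stable with respect to $f$ for every $k$, then $f(\lambda)\ge f_\ell(\lambda)$ for all $\lambda\in[1,\infty)$.
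\end{theorem}

We prove both theorems in Section~\ref{sec:analysis}.

\subsection{The social welfare of IPA}

On $[0,1]$ the function $s^\ell(1-s)$ is largest at $s=\ell/(\ell+1)$, so
\[
\alpha_\ell:=\min_{0\le s\le1}\bigl(1-s^\ell+s^{\ell+1}\bigr)=1-\frac1{\ell+1}\Bigl(\frac{\ell}{\ell+1}\Bigr)^{\ell}.
\]
In particular $\alpha_1=3/4$ and $\ell/(\ell+1)\le\alpha_\ell\le1$, so $\alpha_\ell\to1$ as $\ell\to\infty$.

\begin{theorem}\label{thm:welfare}
For all $\ell>0$ and $k\ge1$, IPA with parameter $\ell$ achieves ratio $\alpha_\ell$.
\end{theorem}

As in \cite{CJ22}, the idea is that the top advertiser gives up much allocation only when all served advertisers have high values.

\begin{proof}
We may assume that $v\neq0$ and that $v_1$ is the largest value. Write $x_1=1-s^\ell$ with $s\in[0,1]$. If $i$ is served, then \eqref{eq:level} gives $v_i^\ell\ge t\ge(1-x_1)v_1^\ell$, so $v_i\ge sv_1$. Hence
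\[
\sum_i x_iv_i\;\ge\; x_1v_1+(1-x_1)\,sv_1\;=\;\bigl(1-s^\ell+s^{\ell+1}\bigr)v_1\;\ge\;\alpha_\ell v_1.\qedhere
\]
\end{proof}

\section{A two-advertiser analysis of value stability}\label{sec:analysis}

An advertiser who gains bounds the change in the level, and the level then bounds the change for an advertiser who loses.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $v$ and $v'$ be at distance $\lambda$. Since $f_\ell(\infty)=1$, we may assume $\lambda<\infty$. By symmetry it suffices to bound $x_i-x_i'$ when $x_i>x_i'$. The two vectors have the same zero coordinates and different allocations, so neither is $0$. Let $t$ and $t'$ be their levels.

Both allocations sum to $1$, so some $j$ has $x_j'>x_j$. Since $x_j'>0$, relation~\eqref{eq:level} for $j$ gives
\[
t'\;=\;(1-x_j')(v_j')^\ell\;\le\;(1-x_j)(\lambda v_j)^\ell\;\le\;\lambda^\ell t .
\]
Since $x_i>0$, relation~\eqref{eq:level} for $i$ now gives
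\[
(1-x_i')(v_i')^\ell\;\le\; t'\;\le\;\lambda^\ell t\;=\;\lambda^\ell(1-x_i)\,v_i^\ell\;\le\;\lambda^{2\ell}(1-x_i)(v_i')^\ell .
\]
Here $v_i>0$ because $i$ is served at $v$, and so $v_i'>0$. Cancelling, we get $1-x_i\ge\lambda^{-2\ell}(1-x_i')$, and therefore
\[
x_i-x_i'\;\le\;\bigl(1-\lambda^{-2\ell}\bigr)(1-x_i')\;\le\; f_\ell(\lambda).\qedhere
\]
\end{proof}

\begin{remark}
The value $1$ of the total allocation played no role; we needed only that the two totals agree. For positive values, the same proof therefore applies to the multi-unit IPA of \cite{CRS22}, in which the level makes the total equal to the number of slots.
\end{remark}

For the converse we use the pair of vectors from \cite{CJ22}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The vectors $v=(\lambda^2,1,\dots,1)$ and $v'=(\lambda,\dots,\lambda)$ are at distance $\lambda$, and $x_1'=1/k$. If $x_1<1$, then an advertiser of value $1$ is served at $v$, so \eqref{eq:level} gives $(1-x_1)\lambda^{2\ell}\le t\le1$. Thus $x_1\ge f_\ell(\lambda)$, which also holds if $x_1=1$. Hence $f(\lambda)\ge f_\ell(\lambda)-1/k$ for every $k$.
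\end{proof}

\section{Near-optimality of IPA and its extensions}\label{sec:optimality}

We first finish the proof of Theorem~\ref{thm:main}, and then turn to constraints other than $f_\ell$.

\subsection{Optimality of IPA}

\begin{theorem}\label{thm:optimal}
If an algorithm for $k$ advertisers is value stable with respect to $f_\ell$ and achieves ratio $\alpha$, then\footnote{The formal statement in Section~5.1 of the arXiv version of \cite{CJ22} reads $\alpha_\ell-1/k$. The sign is a misprint: the introduction and the proof there give $\alpha_\ell+1/k$, and IPA itself achieves $\alpha_\ell$.}
\[
\alpha\;\le\;\alpha_\ell+\frac{1}{(\ell+1)k}\;\le\;\alpha_\ell+\frac1k .
\]
\end{theorem}

Applied to IPA, this shows that its worst-case ratio over all $k$ is exactly $\alpha_\ell$. The theorem comes from the following bound, whose statement and proof are due to \cite{CIJ20} and appear also in \cite{CJ22}.

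\begin{lemma}\label{lem:upper}
If an algorithm for $k$ advertisers is value stable with respect to $f$ and achieves ratio $\alpha$, then for all $\lambda\in(1,\infty)$,
\[
\alpha\;\le\;\lambda^{-2}+\bigl(1-\lambda^{-2}\bigr)\bigl(f(\lambda)+1/k\bigr).
\]
\end{lemma}

\begin{proof}
At $v=(1,\dots,1)$, some $i$ has $x_i\le1/k$. Let $v_i'=\lambda$, and let $v_j'=1/\lambda$ for $j\ne i$. Stability gives $x_i'\le f(\lambda)+1/k$, while the welfare at $v'$ is a $\lambda^{-2}+(1-\lambda^{-2})x_i'$ fraction of the optimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Take $\lambda^{-2}=s=\ell/(\ell+1)$ in Lemma~\ref{lem:upper}. The bound becomes
\[
s+(1-s)\bigl(1-s^\ell+1/k\bigr)=\alpha_\ell+(1-s)/k.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Mixing IPA with the uniform allocation}\label{sec:capped}

Call $f:[1,\infty]\to[0,1]$ \emph{admissible} if it is non-decreasing and $f(\lambda)/\ln\lambda$ is non-increasing on $(1,\infty)$. \emph{Capped IPA} with parameters $\ell>0$ and $\beta\in[0,1]$ allocates $\beta x_i+(1-\beta)/k$ to advertiser $i$, where $x$ is the IPA allocation. By Theorems~\ref{thm:stable} and~\ref{thm:welfare}, it is value stable with respect to $\beta f_\ell$ and achieves ratio $\beta\alpha_\ell$. The second theorem of \cite{CJ22} follows by the argument given there, which we recall.

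\begin{theorem}[\cite{CJ22}]\label{thm:capped}
Let $f$ be admissible and $\alpha\in(0,1]$. Suppose that for every $k$, some algorithm that is value stable with respect to $f$ achieves ratio $\alpha$. Then some capped IPA is value stable with respect to $f$ and achieves ratio $\frac{\alpha/2}{1+2\ln(1/\alpha)}$.
\end{theorem}

\begin{proof}
Let $k\to\infty$ in Lemma~\ref{lem:upper}. If $\alpha=1$, we get $f(\lambda)=1$ for all $\lambda>1$, and $\ell=\beta=1$ works. Otherwise put $\beta=\alpha/(1+\alpha)$ and $\ell=1/(2\ln(1/\alpha))$. The bound at $\lambda=1/\alpha$ gives $f(1/\alpha)\ge\beta$. Admissibility and the inequality $1-e^{-u}\le\min(1,u)$ then give
\[
f(\lambda)\ge\beta\min(1,\,2\ell\ln\lambda)\ge\beta f_\ell(\lambda)\quad\text{for all }\lambda.
\]
The ratio achieved is $\beta\alpha_\ell\ge\frac{\alpha}{2}\cdot\frac{\ell}{\ell+1}$, which is the stated bound.
\end{proof}

\subsection{Optimality for general value-stability functions}\label{sec:general}

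Our proof of stability makes little use of the shape of the allocation curve, so we can build that curve from $f$ itself. Let $f$ be admissible and continuous on $[1,\infty)$, with $f(1)=0$ and $f(\infty)=1$ as in Section~2 of \cite{CJ22}. The limit $c=\lim_{\lambda\to\infty}f(\lambda)$ may be less than $1$. Put
\[
\varphi(z)=f\bigl(\sqrt{\max(1,z)}\bigr)\quad(z\ge0),
\qquad
\alpha(f)=\inf_{1<\lambda<\infty}\Bigl(\lambda^{-2}+\bigl(1-\lambda^{-2}\bigr)f(\lambda)\Bigr).
\]

\begin{definition}
The \textbf{threshold algorithm for $f$} returns the uniform distribution if $v=0$. Otherwise let $P=\{i:v_i>0\}$. If $c|P|\le1$, it returns the uniform distribution on $P$. If $c|P|>1$, it sets $x_i=\varphi(v_i/\tau)$, where $\tau>0$ is chosen so that $\sum_i x_i=1$.
\end{definition}

Such a $\tau$ exists because the sum is continuous in $\tau$, vanishes at $\tau=\max_i v_i$, and tends to $c|P|$ as $\tau\to0$. Each term is monotone in $\tau$, so all solutions give the same allocation. For $f=f_\ell$ this algorithm is IPA, with $t=\tau^\ell$.

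\begin{theorem}\label{thm:general}
For $f$ as above and every $k$, the threshold algorithm is value stable with respect to $f$ and achieves ratio $\alpha(f)$. Each $x_i$ is non-decreasing in $v_i$, as truthfulness requires. No algorithm that is value stable with respect to $f$ achieves a ratio above $\alpha(f)+1/k$.
\end{theorem}

In particular, if ratio $\alpha$ is achievable under $f$ for every $k$, then $\alpha\le\alpha(f)$ and the threshold algorithm achieves it.

\begin{proof}
The last claim follows from Lemma~\ref{lem:upper}.

\emph{Stability.} For $a,b\in(1,\infty)$, admissibility gives $f(a)\ge\frac{\ln a}{\ln(ab)}f(ab)$ and $f(b)\ge\frac{\ln b}{\ln(ab)}f(ab)$, so $f(ab)\le f(a)+f(b)$. Together with the monotonicity of $\varphi$, which covers $z\le1$, this yields
\[
\varphi(\lambda^2z)\le f(\lambda)+\varphi(z)\qquad\text{for } 1\le\lambda<\infty,\ z\ge0.
\]
Since $f(\infty)=1$, we need only consider $v$ and $v'$ at distance $\lambda<\infty$. They have the same set $P$. So if $x_i>x_i'$, both allocations come from thresholds $\tau$ and $\tau'$. Some $j$ has $x_j'>x_j$, hence $v_j'/\tau'>v_j/\tau$, and hence $\tau'<\lambda\tau$. Thus $v_i/\tau\le\lambda^2v_i'/\tau'$, and
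\[
x_i\le\varphi(\lambda^2v_i'/\tau')\le f(\lambda)+x_i'.
\]

\emph{Welfare.} Let $v_1>0$ be the largest value. If $c|P|\le1$, then $x_1=1/|P|\ge c\ge\alpha(f)$. Otherwise every served advertiser has value above $\tau$, so $\tau=\mu^{-2}v_1$ for some $\mu>1$, and $x_1=f(\mu)$. The welfare is at least
\[
x_1v_1+(1-x_1)\tau=\bigl(\mu^{-2}+(1-\mu^{-2})f(\mu)\bigr)v_1\ge\alpha(f)\,v_1.
\]

\emph{Monotonicity.} Obtain $v'$ from $v$ by raising $v_i$. If $v_i=0$, then either $x_i=0$, or $v=0$ and $x_i'=1$. If $v_i>0$, then $P$ is unchanged. Were $x_i'<x_i$, both allocations would come from thresholds, and some $j\ne i$ would gain with an unchanged value. This forces $\tau'<\tau$, so $v_i'/\tau'>v_i/\tau$ and $x_i'\ge x_i$, a contradiction.
\end{proof}

\section{Future work}

The bounds in Theorem~\ref{thm:general} meet only as $k\to\infty$, and we have not determined the best ratio for a fixed number of advertisers. Our argument also controls one advertiser at a time. It would be useful to have an equally direct method for the subset fairness of \cite{CJ22}, which constrains the total allocation to a group of advertisers.

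\begin{thebibliography}{10}

\bibitem{BY82}
M.~L. Balinski and H.~P. Young.
\emph{Fair Representation: Meeting the Ideal of One Man, One Vote}.
Yale University Press, 1982.

\bibitem{CIJ20}
S.~Chawla, C.~Ilvento and M.~Jagadeesan.
Multi-category fairness in sponsored search auctions.
In \emph{Conference on Fairness, Accountability, and Transparency (FAT*)}, 2020. arXiv:1906.08732.

\bibitem{CJ22}
S.~Chawla and M.~Jagadeesan.
Individual fairness in advertising auctions through inverse proportionality.
In \emph{Innovations in Theoretical Computer Science (ITCS)}, article 42, 2022. arXiv:2003.13966.

\bibitem{CRS22}
S.~Chawla, R.~Rezvan and N.~Sauerberg.
Individually-fair auctions for multi-slot sponsored search.
In \emph{Foundations of Responsible Computing (FORC)}, LIPIcs 218, 4:1--4:22, 2022. arXiv:2204.04136.

\bibitem{CT80}
M.~G. Crandall and L.~Tartar.
Some relations between nonexpansive and order preserving mappings.
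\emph{Proceedings of the American Mathematical Society}, 78(3):385--390, 1980.

\bibitem{DHPRZ12}
C.~Dwork, M.~Hardt, T.~Pitassi, O.~Reingold and R.~Zemel.
Fairness through awareness.
In \emph{Innovations in Theoretical Computer Science (ITCS)}, 2012.

\bibitem{DI19}
C.~Dwork and C.~Ilvento.
Fairness under composition.
In \emph{Innovations in Theoretical Computer Science (ITCS)}, 2019.

\bibitem{GFS26}
A.~Goldberg, G.~Fanti and N.~B. Shah.
Smooth partial lotteries for stable randomized selection.
arXiv:2605.20069, 2026.

\bibitem{JT04}
R.~Johari and J.~N. Tsitsiklis.
Efficiency loss in a network resource allocation game.
\emph{Mathematics of Operations Research}, 29(3):407--435, 2004.

\bibitem{Y87}
H.~P. Young.
On dividing an amount according to individual claims or liabilities.
\emph{Mathematics of Operations Research}, 12(3):398--414, 1987.

\end{thebibliography}

\end{document}
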